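# Stability threshold and bistability of spatial solitons in an array of thin nonlinear layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the fundamental (odd) bright solitons of a periodic array of thin self-focusing layers with period $h$ and linear layer strength $\alpha$. These solitons have been reported to be always stable. We prove that this is so only for sufficiently strong layers. There is a sharp threshold $\alpha_*$, with $2<\alpha_*<5$, such that the whole family is stable for $\alpha h>\alpha_*$. For $0<\alpha h<\alpha_*$, wide and narrow solitons are stable, some solitons of intermediate width are exponentially unstable, and two different stable solitons can carry the same power. The derivation is analytical and uses neither the tight-binding nor the continuum approximation.

## I. Introduction

Self-trapping of light in waveguide arrays [1,2] is usually described by the discrete nonlinear Schrödinger (NLS) equation. Its basic solution is the *odd* soliton, centered on a waveguide. The existence of this mode is known for all couplings [3], its asymptotics have been justified in the anticontinuum and continuum limits [4,5], and it serves as the standard example of a stable lattice soliton.

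However, the discrete equation assumes that each waveguide mode has a fixed shape. Sukhorukov and Kivshar [6,7] removed this assumption by studying thin Kerr layers embedded in a linear medium. The stationary states of this model obey the discrete NLS equation exactly, but the power and the stability problem are different. Reference [6] concluded that self-focusing odd solitons are always stable, and illustrated this numerically for $\alpha h=5$. Simulations of smooth linear and nonlinear lattices with equal periods led to a similar conclusion [8]. Nonmonotonic power curves are known in related settings: a single nonlinear layer in a linear superlattice [6], a two-dimensional model with purely nonlinear layers [9], and lattices with long-range coupling [10]. To our knowledge, neither a proof nor a counterexample has been given for the array of Refs. [6,7].

In this paper we settle this question. Odd solitons form one family, labeled by a profile parameter $\lambda>2$. We prove that there is a continuous function $\alpha_c(\lambda)\ge0$ such that *the soliton is stable if $\alpha h>\alpha_c(\lambda)$ and unstable if $0\le\alpha h<\alpha_c(\lambda)$*. This function attains its maximum $\alpha_*$, and

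$$2<\alpha_*<5 .$$

Moreover, *every array with $0<\alpha h<\alpha_*$ is bistable*.

Section II describes the soliton family and reduces its stability to the sign of the slope of the power. Section III gives a lower bound for the slope of the discrete norm that holds at every soliton width. Section IV derives the threshold.

## II. Localized modes of the array

### A. Model and discrete equations

The field envelope obeys

$$i\psi_z+\psi_{xx}+\sum_n(\alpha+|\psi|^2)\,\delta(x-hn)\,\psi=0,\qquad\alpha\ge0. \tag{1}$$

We rescale $x$, $z$ and $\psi$ so that $h=1$. From now on, $\alpha$ stands for $\alpha h$.

For a stationary mode $\psi=u(x)\exp(i\beta z)$, put $\mu=\sqrt\beta$, $C=2\cosh\mu$ and $\xi=\sinh\mu/\mu$. The amplitudes $U_n=\sqrt\xi\,u(n)$ satisfy [6]

$$U_{n-1}+U_{n+1}+U_n^3=\lambda U_n,\qquad \lambda=C-\alpha\xi. \tag{2}$$

Our $\lambda$ is $-\eta$ of Ref. [6]. We work in the semi-infinite gap $2\mu\tanh(\mu/2)>\alpha$, where $\lambda>2$. An *odd soliton* is a solution with $U_{-n}=U_n$ and $U_0>U_1>\dots\to0$. Its power is $P=\int u^2dx$.

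Small perturbations, $\psi=(u+v_1+iv_2)\exp(i\beta z)$, obey $\partial_zv_1=L_-v_2$ and $\partial_zv_2=-L_+v_1$, where

$$L_\pm=-\partial_x^2+\beta-\sum_n[\alpha+(2\pm1)u(n)^2]\,\delta(x-n).$$

Both operators have positive essential spectrum. Since $u>0$, we have $L_-\ge0$, with kernel spanned by $u$. We use the Vakhitov–Kolokolov criterion [11–13] in the following form. Suppose that $L_+$ is invertible and has exactly one negative eigenvalue.

- If $dP/d\beta>0$, the soliton is a nondegenerate local minimum of the Hamiltonian at fixed power, up to phase. There are no exponentially growing modes, and solutions that conserve energy and power and start near its orbit in $H^1$ stay near it. We call it *stable*.
- If $dP/d\beta<0$, the linearized problem has a purely exponentially growing mode. We call it *unstable*.

The hypothesis on $L_+$ can be checked on the lattice. Write $v=\bar v+v_0$, where $\bar v''=\beta\bar v$ between the layers and $v_0(n)=0$. Integration by parts gives, with $V_n=v(n)$,

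$$\langle v,L_+v\rangle=\int(v_0'^2+\beta v_0^2)\,dx+\xi^{-1}\langle V,LV\rangle,$$

$$(LV)_n=(\lambda-3U_n^2)V_n-V_{n-1}-V_{n+1}.$$

Hence $L_+$ and $L$ have the same numbers of negative and zero eigenvalues.

### B. Mode profiles

For any odd soliton, put

$$I_n=U_n^2,\qquad t_n=\lambda-I_n,\qquad r_n=U_{n+1}/U_n,\qquad p_n=r_n/r_{n-1}.$$

Equation (2) reads $t_n=r_n+1/r_{n-1}$, and symmetry gives $p_0=r_0^2$ and $I_0=\lambda-2r_0$. To each bond $(n,n+1)$ with $n\ge0$ we attach the following quantities, usually omitting the index:

$$y=U_nU_{n+1},\quad e=1-y,\quad\sigma=r^{-1}+r,\quad\tau=r^{-1}-r,$$

$$q=(\lambda-\sigma)/y,\quad m=q\sigma,\quad k=2m+q^2y,\quad c=2m+y.$$

Sums without limits run over these bonds. Since $t_n=\lambda-y/r$ and $t_{n+1}=\lambda-ry$, we have

$$p_n=e+rqy,\qquad p_{n+1}=e+qy/r,\qquad D\equiv\lambda^2-4=\tau^2+ky. \tag{3}$$

The quantity $q$ is constant on the soliton of the integrable McMillan map [14]. Here $q_ny_n^2=\lambda y_n-I_n-I_{n+1}$, and Eq. (2) gives $q_{n-1}y_{n-1}^2-q_ny_n^2=(y_{n-1}^2-y_n^2)/t_n$. Therefore

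$$q_n=\sum_{j>n}\frac{y_{j-1}^2-y_j^2}{y_n^2}\,\frac1{t_j}. \tag{4}$$

This is a weighted mean, so $1/\lambda<q<1/t_{n+1}<r$. Since $m=\lambda q-q^2y$, it follows that

$$-q^2y<m-1<qy(r-q). \tag{5}$$

If $m<1$, then $q<1/2$. Hence in all cases

$$|m-1|<y/4,\qquad 2+y/2<c<2+3y/2,\qquad 2-y/4<k<c. \tag{6}$$

By Eq. (3), $p_{n+1}<1$, so $r_n$ decreases to $r_\infty=(\lambda-\sqrt D)/2$. Summing $p_{n+1}-p_n=q_n(I_n-I_{n+1})$ gives $1-r_0^2>I_0/\lambda$. Thus

$$r_\infty<r_n\le r_0<2/\lambda. \tag{7}$$

For $n\ge1$ this implies $p_n>\lambda r/2>(1+r^2)/2$. For all $n\ge0$ we have $p_{n+1}>p_n\ge r^2$, so $t_{n+1}>r^{-1}+r^3$ and $rq<r^2/(1+r^4)$. Now $y(1-rq)=1-p_n$ yields

$$y_0<1,\qquad y_n<\tfrac12\ \ (n\ge1),\qquad rqy<\frac{r^2(1-r^2)}{1-r^2(1-r^2)}\le\frac13. \tag{8}$$

We also need three sum rules. With $N=\sum_{n\in\mathbb Z}I_n$ and $Z=e\tau^2-(2-m)y$, they are

$$\sum y\sigma=N,\qquad\sum y(\sigma-2q)=\sqrt D,\qquad\sum yZ=0. \tag{9}$$

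The first holds because $y\sigma=I_n+I_{n+1}$. For the others, put $g_n=t_n-2r_n$, so that $g_0=0$ and $g_\infty=\sqrt D$. Then sum the identities $g_{n+1}-g_n=y(\sigma-2q)$ and $I_ng_n-I_{n+1}g_{n+1}=yZ$.

### C. Linear perturbations

Let $V_n=\phi_nU_n$ be symmetric in $n$, and put $d_n=\phi_n-\phi_{n+1}$, so that $d_{-1}=-d_0$. Then

$$U_n(LV)_n=y_nd_n-y_{n-1}d_{n-1}-2I_n^2\phi_n. \tag{10}$$

Eliminating $\phi$ between neighboring sites gives

$$y_n\left[\frac{(LV)_n}{U_n^3}-\frac{(LV)_{n+1}}{U_{n+1}^3}\right]=(Kd)_n\equiv(\tau^2+2e)d_n-p_nd_{n-1}-p_{n+1}d_{n+1}. \tag{11}$$

Here $K$ is a bounded symmetric matrix on $n\ge0$.

We apply $K$ to $\tau$ and $\tau y$, using $r_{n-1}=r/p_n$, $r_{n+1}=rp_{n+1}$, $y_{n-1}=yp_n/r^2$, $y_{n+1}=yr^2p_{n+1}$ and Eq. (3):

$$K\tau=(\tau^2+2e-1)\tau-p_n^2/r+rp_{n+1}^2=\tau(D-cy), \tag{12}$$

$$K(\tau y)=y\left[(\tau^2+3e)\tau-(p_n/r)^3+(rp_{n+1})^3\right]=b\,\tau y^2.$$

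In the last line, $b=w\tau^2+3e[1-(m-1)e-q^2y]$ with $w=1+e+e^2$. By Eqs. (5) and (8),

$$b>w\tau^2+3e(1-rqy)>w\tau^2+2e. \tag{13}$$

The usual ground-state substitution with $a=\tau y>0$ gives

$$\langle\zeta,K\zeta\rangle=\sum by\,\zeta^2+\sum p_{n+1}a_na_{n+1}\left(\frac{\zeta_n}{a_n}-\frac{\zeta_{n+1}}{a_{n+1}}\right)^2\ge\sum by\,\zeta^2. \tag{14}$$

The inequality extends from finitely supported $\zeta$ to $\ell^2$. The essential spectrum of $K$ is $[D,D+4]$, so $K$ is positive and invertible.

It follows that *$L$ has no symmetric zero mode*. Indeed, if $LV=0$ with $V\in\ell^2$, summing Eq. (10) from infinity gives $d_n=O(U_n)$. Then $Kd=0$ forces $d=0$, so $V$ is a multiple of $U$. But $LU=-2U^3\neq0$.

For antisymmetric modes we use positivity in Fourier space, an idea familiar from long-wave equations [15]. Suppose that $\hat U(\theta)=\sum_{n\in\mathbb Z}U_n\cos n\theta$ is positive. A real antisymmetric $V$ has $\hat V=i\varphi\hat U$, with $\varphi$ real and odd. Equation (2) reads $(\lambda-2\cos\theta)\hat U=\hat U*\hat U*\hat U$. Writing $\varphi_j=\varphi(\theta_j)$, we obtain

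$$\langle V,LV\rangle=\int(\varphi_1^2+3\varphi_1\varphi_2)\prod_{j=1}^4\hat U(\theta_j)=\frac14\int\Big(\sum_{j=1}^4\varphi_j\Big)^2\prod_{j=1}^4\hat U(\theta_j).$$

The integrals are averages over $\theta_1+\dots+\theta_4=0\pmod{2\pi}$. If $\sum_j\varphi_j$ vanishes identically, averaging over $\theta_2$ and $\theta_3$ gives $\varphi=0$. Thus *$L$ is positive on antisymmetric modes whenever $\hat U>0$*.

### D. Soliton family

We now continue from the anticontinuum limit, as in Ref. [4]. By Sec. II C and the implicit function theorem, each odd soliton lies on a locally unique analytic branch of symmetric solutions. Nearby solutions remain positive and decreasing. On finitely many sites this follows by continuity. In the tail $t_n>2$, and there a decaying solution keeps its sign and is monotone.

By Eq. (7) and $\lambda-2<I_0<\lambda$, the odd solitons with $\lambda$ in a compact subset of $(2,\infty)$ form a compact set in $\ell^2$. Their number is therefore independent of $\lambda$. As $\lambda\to\infty$, the same bounds force $U/\sqrt\lambda$ to approach the single-site state. Near that state the implicit function theorem gives exactly one solution, which is an odd soliton by the tail argument. So there is exactly one odd soliton for each $\lambda>2$.

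For large $\lambda$, $\hat U>0$ and $L$ has one negative eigenvalue. Positivity cannot be lost along the branch, because a nonzero analytic function $\hat U\ge0$ has a strictly positive triple convolution. Hence $L$ stays invertible and keeps exactly one negative eigenvalue. The criterion of Sec. II A therefore applies to every odd soliton.

## III. Slope of the discrete norm

Positivity of $N_\lambda=dN/d\lambda$ does not imply stability in the layered medium. We need the quantitative estimate

$$N_\lambda>\frac N{\lambda+2}\qquad\text{for all }\lambda>2, \tag{15}$$

which we prove in this section.

### A. General expression

Take $V=\partial_\lambda U$, so that $LV=-U$ and $Kd=\tau$. Summing Eq. (10) from infinity shows that $d_n\to1/\sqrt D$ exponentially. The same equation gives $2I_n\phi_n=1+r_nd_n-d_{n-1}/r_{n-1}$, whose sum over all sites is

$$N_\lambda=\lambda/\sqrt D+2\sum(1-\tau d).$$

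By Eq. (12), $d=\tau/D+K^{-1}\rho$ with $\rho=cy\tau/D$. Using $\tau=K\tau/D+\rho$ and the symmetry of $K$, we find

$$N_\lambda=\frac\lambda{\sqrt D}+\frac2D\sum y\Big(k-\frac{c\tau^2}D\Big)-2\langle\rho,K^{-1}\rho\rangle. \tag{16}$$

Equation (14) implies $\langle\rho,K^{-1}\rho\rangle\le\sum\rho^2/(by)$. We express $\lambda/\sqrt D$ and $N$ by the sum rules (9) and use $k-\lambda q=m$. The result is

$$N_\lambda-\frac N{\lambda+2}\ge\frac2{D^2}\sum yH,\qquad H=(\sigma-m-y)D+cky-\frac{c^2\tau^2}b. \tag{17}$$

It remains to show that $\sum yH>0$.

### B. Soliton tails

Consider a bond with $y\le1/2$, and write

$$H=(\sigma-2)D+A\tau^2+B-c^2\tau^2/b,\qquad A=2-m-y,\quad B=(2+m)ky.$$

Here $w\ge7/4$, and Eq. (6) gives $A>1-5y/4$ and $B>16y/3$. By Eq. (13) and the Cauchy–Schwarz inequality, any positive $\tilde A,\tilde B$ satisfy

$$(\tilde A\tau^2+\tilde B)\,b>\tau^2\Big(\sqrt{2e\tilde A}+\sqrt{w\tilde B}\Big)^2. \tag{18}$$

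*Wide solitons, $D\le7/8$.* All bonds have $y<D/k<1/2$. Adding $Z$ to $H$ replaces $A$ by $\tilde A>2-9y/4$ and $B$ by $\tilde B>4y$. The inequality

$$\sqrt{(2-2y)(2-9y/4)}+\sqrt{7y}\ge2+3y/2$$

holds at $y=0$ and $y=1/2$, and hence in between by concavity. So Eq. (18) gives $H+Z>0$ on every bond. Since $\sum yZ=0$, this proves Eq. (15) for $D\le7/8$.

As $D\to0$, we have $y\to0$ uniformly, and $b>3e^2$. Thus $H+Z\ge[2/3-o(1)]\tau^2+[5-o(1)]y\ge D/2$. Since $\sum y>N/\lambda$, we also obtain

$$N_\lambda/N\to\infty\qquad(\lambda\to2). \tag{19}$$

*Remaining solitons, $D>7/8$.* We claim that

$$H_n>(\sigma_n-2)D\qquad(n\ge1). \tag{20}$$

For $1/12\le y\le1/2$, this follows from Eq. (18) and

$$\sqrt{(2-2y)(1-5y/4)}+\sqrt{28y/3}>2+3y/2.$$

The left side is concave, and it exceeds $2.16$ and $2.77$ at the two endpoints, where the right side equals $2.125$ and $2.75$.

For $y\le1/12$, we have $wD+2e>4.2$ and $wck>10$. Since $A\tau^2+B=AD+cky$,

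$$(A\tau^2+B)\,b/\tau^2>A(wD+2e)+wcky>4.2+4.75y>c^2.$$

This proves Eq. (20).

### C. Soliton core

We now treat the bond $n=0$ for $D>7/8$, and put $s=r_0^2$. From $p_0=s$ we get

$$rqy=s-e,\qquad\lambda=\frac{1+2s-e}r,\qquad m-1=\frac{s^2-e}{sy},\qquad qy(r-q)=\frac{e(s-e)(1-s)}{sy}. \tag{21}$$

In particular $0<e<s$. The upper bound in Eq. (5) gives $m-1<e(1-s)$, so $m+y<2$ and $c<3+e(1-2s)$. It also gives

$$s^2<e[1+(s-e)(1-s)]. \tag{22}$$

Hence $e>4s^2/5$. Since $s(1-4s/5)(1-s)<1/6$ on $[0,1]$, a second use of Eq. (22) gives $e>6s^2/7$.

The first weight in Eq. (4) is $1-r_0^2r_1^2>1-s^2$. Therefore $\lambda q-1>(1-s^2)rqy$, that is,

$$m-1>qy[(1-s^2)r-q]. \tag{23}$$

By Eq. (20), the bonds $n\ge1$ contribute more than $y_1(\sigma_1-2)D=y_0r_0(1-r_1)^2D>y_0r_0(1-r_0)^2D$ to $\sum yH$. Also $\sigma-m-y>(1-r)^2/r$. It is therefore enough to prove that

$$\sigma(1-r)^2D>c\Delta,\qquad\Delta=c\tau^2/b-ky. \tag{24}$$

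We first show that $b\ge\tau^2/y+2e$. In view of Eq. (13), $w=(1-e^3)/y$ and $y>1-s$, it suffices that $1-3s+3e-(1-s)e^2/s\ge0$. This expression increases with $e$ on $(0,s)$. At $e=6s^2/7$ it is at least $1/8-s^3(1-s)>0$, as required. Consequently

$$\Delta\le y^2\,\frac{(1-q^2)\tau^2-2ke}{\tau^2+2ey},\qquad y^2(1-q^2)=(1-s)\Big(1-\frac{e^2}s\Big). \tag{25}$$

For $s\ge1/2$, we have $\tau^2\le1/2$ and $2ke>3/4$. Then $\Delta<0$, and Eq. (24) holds.

Now let $s<1/2$. Then $m\ge1$: otherwise $q<r/(1+s)<(1-s^2)r$, which contradicts Eq. (23). Hence $e\le s^2$ and $c<3+1/27<3.04$. Equation (21) gives $D\ge(1-s)(1+s+3s^2-s^3)/s$. So the left side of Eq. (24) is at least $(1-s)X$, where

$$X=\sigma(1-r)^2\left(s^{-1}+1+5s/2\right).$$

By Eq. (25), $\Delta<1-s$, so we are done if $X\ge3.04$. This includes all $s\le1/4$, for which $X>25/8$.

There remains the case $1/4<s<1/2$ with $X<3.04$. Here $q\ge2/5$ and $y\ge3/4$, so $k/(1-q^2)>5/2$. Put $\kappa=e/\tau^2$. By Eq. (25), either $\Delta\le0$ or

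$$\Delta\le(1-s)\frac{1-5\kappa}{1+3\kappa/2}.$$

From $e>6s^2/7$ we have

$$X^2\kappa>\tfrac67f^2,\qquad f=(1+s)\left(1+s+\tfrac52s^2\right)\frac{1-r}{1+r}.$$

In this range $d\ln f/dr<5r-2/(1-s)<0$. Thus $f>\frac{51}{16}(3-2\sqrt2)>0.546$, and $\kappa>1/(4X^2)$. Finally, by the arithmetic–geometric mean inequality,

$$X\Big(1+\frac{3\kappa}2\Big)+15.2\,\kappa>X+\frac{3.8}{X^2}+\frac3{8X}>3(0.95)^{1/3}+0.12>3.04.$$

This gives Eq. (24) and completes the proof of Eq. (15).

## IV. Soliton stability

### A. Power of the soliton

In this section a prime denotes $d/d\beta$. Let $\ell_j=\sum_{n\ge1}(\beta+\pi^2n^2)^{-j}$, so that $\ell\equiv\ell_1=\xi'/\xi$. With $F=\mu\coth\mu$ and $\varepsilon=2\mu/\sinh2\mu$, we have $\ell=(F-1)/(2\beta)$. Define

$$\omega=\frac\xi\ell-C=\frac{C(1-\varepsilon)}{F-1},\qquad\nu=\frac{\ell_2}{\ell^2}=\frac{F-2+\varepsilon F}{(F-1)^2},$$

$$J=\omega-\nu C=\frac{C[1-\varepsilon(2F-1)]}{(F-1)^2},\qquad\Lambda=\lambda+\omega.$$

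At $\beta=0$ we have $\omega=4$, $\nu=2/5$ and $J=16/5$. Using $C'=\xi$ and $\ell_1\ell_3>\ell_2^2$, we find

$$\omega'=\nu\xi>0,\qquad-\nu'=2\nu\left(\ell_3/\ell_2-\nu\ell\right)>0,\qquad J'=-\nu'C>0.$$

At fixed $\alpha$, $\lambda'=\ell\Lambda>0$, so $\lambda$ runs once through $(2,\infty)$ across the gap.

Let $M=\sum_{n\in\mathbb Z}U_n^4$ and $Y=\sum y$. Equation (2) gives $M=\lambda N-4Y$ and $dM/d\lambda=2N$. The action of the soliton equals $M/(4\xi^2)$, and its $\beta$ derivative is $P/2$. Hence

$$P=\ell(\Lambda N-M)/\xi^2.$$

Differentiating once more, with $\lambda''=\ell^2[(1-\nu)\Lambda+\nu(\omega+C)]$, we obtain

$$P'=\Big(\frac{\ell\Lambda}\xi\Big)^2(N_\lambda-\Theta),\qquad\Theta=\Big(\frac1\Lambda+\frac{\omega+J}{\Lambda^2}\Big)N+\frac{4(2+\nu)}{\Lambda^2}Y. \tag{26}$$

In the discrete NLS model, stability requires only $N_\lambda>0$. In the layered medium the slope must exceed the positive quantity $\Theta$.

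Now fix $\lambda$, and hence $N$, $Y$ and $N_\lambda$. Then $\alpha=(C-\lambda)/\xi$ increases from $0$ to $\infty$ with $\beta$, at the rate $\ell\Lambda/\xi$. The last term of $\Theta$ decreases with $\beta$. The coefficient of $N$ has derivative $[J'\Lambda-2(\omega+J)\omega']/\Lambda^3$. Since $\alpha\ge0$ means $\Lambda\le\xi/\ell$,

$$J'\Lambda-2(\omega+J)\omega'\le\frac{2\nu\xi C}\ell\Big(\frac{\ell_3}{\ell_2}-\frac{1-\varepsilon}\beta\Big)<0.$$

The last step uses $\ell_3/\ell_2<1/(\beta+\pi^2)$ and $1/\varepsilon>1+\beta/\pi^2$. We conclude that *at a fixed profile parameter $\lambda$, $\Theta$ strictly decreases with $\alpha$*.

### B. Strong layers

We show that $P'>0$ along the entire family at $\alpha=5$. Since $N\ge\sigma_0Y$ and $rqy<1/3$,

$$\frac{4(\lambda+2)Y}N\le4\Big(1+\frac{2r_0+1/3}{1+r_0^2}\Big)\le4\Big(1+\frac{1+\sqrt{37}}6\Big)<8.73.$$

We use the following rounded values of the elementary functions defined above.

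| $\mu$ | $C$ | $\xi$ | $\omega$ | $\nu$ | $J$ |
|---|---|---|---|---|---|
| $\ln6$ | 6.1667 | 1.6278 | 5.5226 | 0.3396 | 3.428 |
| 2.8 | 16.5055 | 2.9257 | 8.6896 | 0.2828 | 4.022 |
| 3 | 20.1353 | 3.3393 | 9.6959 | 0.2721 | 4.218 |

For $\mu\ge2.8$ we have $8.73(2+\nu)<20$. Equations (15) and (26) then give $P'>0$ whenever

$$Q\equiv(\omega-2)^2-(\lambda+2)(J+2)-20>0. \tag{27}$$

At $\alpha=5$ the gap lies within $\mu>2.8$, since $5.6\tanh1.4<5$.

For $2.8\le\mu\le3$, we have $J<4.22$, and $\lambda=C-5\xi$ increases from $1.877$ to $3.439$. Moreover,

$$\frac{d\omega}{d\lambda}=\frac{\nu(\omega+C)}{\omega+\lambda}>\frac{0.272\times25.19}{13.14}>\frac12.$$

Thus the lower bound $(\omega-2)^2-6.22(\lambda+2)-20$ for $Q$ increases with $\lambda$. It exceeds $0.6$ at $\mu=2.8$, so $Q>0$ on this interval.

For $\mu\ge3$, we have $J\le\omega^2/C\le\omega/2$. Also $\lambda=C[1-\alpha/(2F)]$, so

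$$Q\ge\omega\Big(\frac{\alpha\omega}{2F}-5-\frac{2\lambda}\omega\Big)-20. \tag{28}$$

Here $\varepsilon<0.03$ and $0<F-\mu<0.015$. At $\alpha=5$ the bracket therefore exceeds

$$\frac{2.38\exp F}{F(F-1)}-5-\frac{2.07(F-1)(F-5/2)}F.$$

This is larger than $2.1$. Indeed, with $F=3+t$ and $t\ge0$, that statement reads

$$2.38\exp(3+t)>46.74+47.92t+16.415t^2+2.07t^3,$$

and the left side exceeds $47.8(1+t+t^2/2+t^3/6)$. Since $2.1\,\omega>20$, we again have $Q>0$.

Thus *all odd solitons are stable at $\alpha=5$*.

For any fixed $\alpha>0$, the term $\alpha\omega^2/(2F)$ in Eq. (28) grows like $\exp(2\mu)/\mu^3$, while the other terms are $O(\exp\mu)$. So *sufficiently narrow solitons are stable for every $\alpha>0$*.

### C. Weak layers

We next find an unstable soliton with $\alpha>2$. By Eq. (7), $r_0\to1$ as $\lambda\to2$ and $r_0\to0$ as $\lambda\to\infty$. We may therefore choose $\lambda$ so that $r_0=1/2$.

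With $s=1/4$ and $e=e_0$, Eqs. (21)–(23) give

$$\frac1{16}<e\Big(\frac{19}{16}-\frac{3e}4\Big)<\frac1{16}+\frac{(1-e)(1/4-e)}{64}.$$

Hence $0.054<e<0.058$. The quantities we need are explicit in $e$:

$$\lambda=3-2e,\quad p_1=1-3e,\quad r_1=\frac{p_1}2,\quad y_1=\frac{(1-e)r_1}2,\quad c_0y_0=D-\frac32-3e^2.$$

It follows that

$$2.884<\lambda<2.892,\quad4.317<D<4.364,\quad0.413<r_1<0.419,\quad0.1945<y_1<0.1982.$$

Using Eq. (6) for $c_1$, we also have

$$\rho_0>0.975,\quad\rho_1>0.18,\quad K_{00}=\tfrac52+2e<2.616,\quad K_{01}<-0.826,\quad K_{11}<5.65.$$

We now bound the terms of Eq. (16).

- The first term, $\lambda/\sqrt D$, is below $1.388$.
- The bond $n=0$ contributes $2-(9/2+3\rho_0)/D<0.299$.
- The other bonds contribute $(2/D)\sum_{n\ge1}y^2(ck/D-1+q^2)<0.008$. Here we used $k<c<2.3$, $q<0.419$ and $y_{n+1}\le r_1^2y_n$.
- The trial vector $\zeta=(0.4,0.1,0,\dots)$ gives $\langle\rho,K^{-1}\rho\rangle\ge2\langle\rho,\zeta\rangle-\langle\zeta,K\zeta\rangle>0.407$.

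Together these give $N_\lambda<0.881$.

On the other hand, $r_n>r_\infty>0.4$ because $\lambda<2.9$. With $I_0=2y_0$, $I_1=y_0/2$ and $y_0>0.942$, this gives

$$N>I_0+\frac{2I_1}{0.84}>3,\qquad Y>y_0+\frac{y_1}{0.84}>1.17.$$

Take $\mu=\ln6$. The corresponding layer strength is $\alpha=(C-\lambda)/\xi>2.01$, and $\Lambda<8.415$. From the table,

$$\Theta>\frac{3(8.415+8.95)+4\times2.339\times1.17}{8.415^2}>0.89>N_\lambda.$$

This soliton is unstable. By Sec. IV A, *the soliton with this value of $\lambda$ is unstable for all $0\le\alpha\le2.01$*.

### D. Threshold and bistability

For each $\lambda>2$, the difference $N_\lambda-\Theta$ strictly increases with $\alpha$ and is positive at $\alpha=5$. Let $\alpha_c(\lambda)$ be its zero, or put $\alpha_c(\lambda)=0$ if it has none for $\alpha\ge0$. The soliton is then stable for $\alpha>\alpha_c(\lambda)$ and unstable for $0\le\alpha<\alpha_c(\lambda)$.

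Strict monotonicity makes $\alpha_c$ continuous. It vanishes near $\lambda=2$ by Eq. (19), because $\Theta/N<1$. It tends to zero as $\lambda\to\infty$ by the last statement of Sec. IV B. It therefore attains its maximum, and Secs. IV B and IV C give

$$2<\alpha_*=\max_{\lambda>2}\alpha_c(\lambda)<5. \tag{29}$$

For $\alpha>\alpha_*$ the whole family is stable. At $\alpha=\alpha_*$ the slope $P'$ is positive except at finitely many points, where it vanishes.

For $0<\alpha<\alpha_*$, the analytic function $P'$ is positive near both ends of the family and negative somewhere in between. The set where $P'<0$ is thus a nonempty finite union of bounded intervals.

Let $\beta_1$ be the right end of the last such interval. It is a strict local minimum of $P$. Each power slightly above $P(\beta_1)$ is attained with $P'<0$ just to the left of $\beta_1$, and with $P'>0$ just to the right. At the band edge $P\to0$, since $\sigma-2q>3\sigma/8$ and Eq. (9) give $N<8\sqrt D/3$. Each such power, taken outside the finitely many critical values, is therefore attained once more, with $P'>0$, at a smaller $\beta$.

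We conclude that *for every $0<\alpha<\alpha_*$ there is an interval of powers in which at least two stable odd solitons coexist with an unstable one, all centered on the same layer*.

## V. Conclusion

We have shown that the stability of odd solitons in an array of thin self-focusing layers is governed by a single critical curve, whose maximum is a sharp threshold $\alpha_*$ for the product $\alpha h$. The stability reported in Ref. [6] for $\alpha=10$, $h=0.5$ is now proved for all propagation constants, and it extends to all stronger arrays. It fails for all arrays with $\alpha h\le2$. These include the array with $\alpha=3$, $h=0.5$ used in the same paper to study modulational instability.

Below the threshold the array is bistable, although its stationary profiles are exactly those of the discrete NLS equation. The effect comes from the term $\Theta$ in Eq. (26), which accounts for the change of the field between the layers and is absent from the tight-binding model. We have not determined the precise value of $\alpha_*$ within the bounds (29), or whether the unstable solitons always form a single interval.
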